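# Encodability beyond compactness, and the omniscient Ramsey hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin and Patey proved that a compact subset of Baire space is $\Pi^0_1$ encodable if and only if it has a nonempty $\Sigma^1_1$ subset. We extend this to all $\sigma$-compact sets and to every finite iterate of the Turing jump. We also show that a $\sigma$-compact set is computably encodable if and only if it has a hyperarithmetic member. For closed sets, both kinds of encodability are $\mathbf\Pi^1_2$-complete. Finally, we answer Monin and Patey's two questions on strong omniscient reductions between versions of Ramsey's theorem.

## 1. Introduction

Let $\mathsf P(Y)$ be a property of oracles that is invariant under Turing equivalence. It is *encodable* if every infinite subset of $\omega$ has an infinite subset $Y$ satisfying $\mathsf P(Y)$. It *has a modulus* if there is $f\in\omega^\omega$ such that $\mathsf P(g)$ holds whenever $g\ge f$ pointwise. A property with a modulus is encodable, since every infinite set has an infinite subset whose increasing enumeration majorizes $f$.

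A *bounded $\Pi^0_1(Z)$ class* is the set of paths through a $Z$-computable, $Z$-computably bounded tree. A set $\mathcal C\subseteq\omega^\omega$ is

- *$\Pi^0_1$ encodable* if "$\mathcal C$ includes a nonempty bounded $\Pi^0_1(Y)$ class" is encodable;
- *computably encodable* if "$Y$ computes a member of $\mathcal C$" is encodable.

### Previous results

Solovay [So] proved that a singleton $\{A\}$ is computably encodable exactly when $A$ is hyperarithmetic. Greenberg, Harrison-Trainor, Patey and Turetsky [GHPT] showed that the sets with a uniform c.e. modulus are exactly the $\Pi^1_1$ sets. For classes, the best characterization I know is the main theorem of [MP].

> **Theorem (Monin–Patey).** A compact $\mathcal C\subseteq\omega^\omega$ is $\Pi^0_1$ encodable iff the corresponding property has a modulus, iff $\mathcal C$ has a nonempty $\Sigma^1_1$ subset.

They also gave a closed, noncompact set for which this fails.

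Their application concerns strong omniscient computable reducibility. One writes $\mathsf P\le_{soc}\mathsf Q$ if for every $\mathsf P$-instance $I$ there is a $\mathsf Q$-instance, of arbitrary complexity, all of whose solutions compute solutions to $I$. Let $\mathsf{RT}^r_k$ be the problem of finding an infinite homogeneous set for a coloring $[\omega]^r\to k$. Monin and Patey asked whether, for $r,k\ge2$,

$$\mathsf{RT}^r_{k+1}\le_{soc}\mathsf{RT}^r_k,\qquad\text{and whether}\qquad \mathsf{RT}^{r+1}_k\le_{soc}\mathsf{RT}^r_k .$$

The first reduction fails for $r=1$ [HJ, Pa], and there are separations from *stable* Ramsey's theorem for pairs [DPSW]. For general $r$, the color separations I know restrict the map on instances. Patey [Pa] treats computable reducibility. Goto [Go] classifies the Borel–Tukey morphisms, and notes that his theorem says nothing about arbitrary maps on instances.

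### New results

Put $\mathcal O_0=\emptyset$, and let $\mathcal O_{n+1}$ be the hyperjump of $\mathcal O_n$.

**Theorem A.** *Let $n\ge0$ and let $\mathcal K\subseteq2^\omega$ be any $F_\sigma$ class. The following are equivalent.*

1. *The property "$\mathcal K$ has a $\Sigma^0_{n+1}(Y)$ member" is encodable.*
2. *This property has a modulus.*
3. *$\mathcal K$ has a $\Pi^1_1(\mathcal O_n)$ member.*

**Theorem B.** *Let $n\ge0$ and let $\mathcal C\subseteq\omega^\omega$ be any $\sigma$-compact set.*

*(a) The property "$\mathcal C$ includes a nonempty bounded $\Pi^0_1(Y^{(n)})$ class" is encodable iff it has a modulus, iff $\mathcal C$ has a nonempty $\Sigma^1_1(\mathcal O_n)$ subset.*

*(b) The property "$Y^{(n)}$ computes a member of $\mathcal C$" is encodable iff it has a modulus, iff $\mathcal C$ has a member hyperarithmetic in $\mathcal O_n$.*

The Monin–Patey theorem is part (a) with $n=0$ and $\mathcal C$ compact. Part (b) gives more even for $n=0$ and compact sets. For example, take two disjoint $\Pi^1_1$ sets with no hyperarithmetic separator. Their separators form a nonempty compact $\Sigma^1_1$ class, so the theorem of [MP] gives no obstruction to encoding it. By (b), it is not computably encodable. I make no novelty claim for the singleton cases of Theorems A and B.

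For a closed set $[T]$, the criteria in Theorem B are Borel conditions on the tree $T$. The next theorem shows that no Borel, or even $\mathbf\Sigma^1_2$, criterion works for all closed sets.

**Theorem C.** *The set of trees $T\subseteq\omega^{<\omega}$ for which $[T]$ is $\Pi^0_1$ encodable is $\mathbf\Pi^1_2$-complete under continuous reductions. The same holds for computable encodability.*

Finally, both questions of [MP] have negative answers for all $r,k\ge2$.

**Theorem D.** *Let $r,s\ge1$ and $\ell,k\ge2$. Then*

$$\mathsf{RT}^r_\ell\le_{soc}\mathsf{RT}^s_k\iff r<s\ \text{ or }\ (r=s\text{ and }\ell\le k).$$

*In every other case there is $f:[\omega]^r\to\ell$ such that every $g:[\omega]^s\to k$ has an infinite homogeneous set in which no infinite $f$-homogeneous set is hyperarithmetic.*

Sections 2 and 3 prove Theorems A and B. Sections 4–6 are independent of them and prove Theorems C and D.

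**Notation.** We identify $t\in\omega$ with $\{0,\dots,t-1\}$, so $X\setminus t$ is a tail of $X$. We write $\mathrm{Fin}$ for the set of finite subsets of $\omega$, and $\subseteq^*$ for inclusion up to a finite set. For $u\in\mathrm{Fin}$, the expression $u^\frown x$ denotes $u\cup\{x\}$ and presupposes that $x$ exceeds every element of $u$.

## 2. An infinite set with definable limits

The main step towards Theorem A is the following.

**Proposition 2.1.** *There is an infinite set $G$ with the following property. For every $n$ and every $\Sigma^0_{n+1}$ formula $\varphi(m,Y)$ there is a $\Pi^1_1(\mathcal O_n)$ set $P$ such that*

$$\forall m\ \exists t\ \forall Y\in[G\setminus t]^\omega\quad\big(\varphi(m,Y)\leftrightarrow m\in P\big).$$

The Galvin–Prikry theorem already gives a set $G$ along which all these limits exist. The point is to make them definable. We use the familiar Laver-style forcing along an ultrafilter (see [To, Chapter 7]), with a carefully chosen ultrafilter. Building a partial ultrafilter by effective transfinite recursion is an idea also used by Avigad [Av].

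### 2.1. The ultrafilter

For $Z\subseteq\omega$, let $\mathbb A(Z)=L_{\omega_1^Z}[Z]$. We use the following standard facts [Ba, Sa]. Definability over $\mathbb A(Z)$ allows parameters.

- $\mathbb A(Z)$ is admissible, so it satisfies $\Delta$-separation, $\Sigma$-collection and $\Sigma$-recursion. Recursions may choose least witnesses in its canonical well-ordering. Each of its elements is countable in $\mathbb A(Z)$.
- A subset of $\omega$ belongs to $\mathbb A(Z)$ iff it is $\Delta^1_1(Z)$. It is $\Sigma_1$ over $\mathbb A(Z)$ iff it is $\Pi^1_1(Z)$.
- (Reduction.) Any two $\Pi^1_1(Z)$ sets have disjoint $\Pi^1_1(Z)$ subsets, one of each, with the same union.

**Lemma 2.2.** *There is a nonprincipal ultrafilter $U$ on $\omega$ such that, for every $n$:*

*(a) $U\cap\mathbb A(\mathcal O_n)$ is $\Delta_1$ over $\mathbb A(\mathcal O_n)$;*

*(b) every $\Pi^1_1(\mathcal O_n)$ set in $U$ has a $\Delta^1_1(\mathcal O_n)$ subset in $U$.*

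*Proof.* Fix $Z$ and an infinite $X\le_TZ$. We find an infinite $X^+\subseteq X$, computable in the hyperjump $\mathcal O^Z$, such that every nonprincipal ultrafilter containing $X^+$ satisfies (a) and (b) with $Z$ in place of $\mathcal O_n$. This suffices. Starting from $X=\omega$ and iterating with $Z=\mathcal O_0,\mathcal O_1,\dots$ gives a decreasing sequence of infinite sets, and any nonprincipal ultrafilter containing them all will do.

Write $\mathbb A=\mathbb A(Z)$ and $\kappa=\omega_1^Z$. By $\Sigma$-recursion on $\beta<\kappa$, let $X_\beta$ be the least infinite subset of $X$ in $\mathbb A$ such that

- $X_\beta\subseteq^*X_\gamma$ for all $\gamma<\beta$;
- for every $A\subseteq\omega$ in $L_\beta[Z]$, either $X_\beta\subseteq^*A$ or $X_\beta\subseteq^*\omega\setminus A$.

Such a set exists. Both the earlier $X_\gamma$ and the relevant sets $A$ can be listed by sequences in $\mathbb A$ of length at most $\omega$. The usual constructions of a pseudo-intersection and of a cohesive subset are arithmetical in $X$ and these lists.

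Let
$$V=\{A\in\mathbb A\cap\mathcal P(\omega):\exists\beta<\kappa\ \ X_\beta\subseteq^*A\}.$$
This is a nonprincipal ultrafilter of the Boolean algebra $\mathbb A\cap\mathcal P(\omega)$, and $X\in V$. It is $\Sigma_1$ over $\mathbb A$. Since $A\notin V$ iff $\omega\setminus A\in V$, it is $\Delta_1$.

Call a $\Pi^1_1(Z)$ set *large* if it includes a member of $V$, and *small* otherwise. The union of two small sets is small. Indeed, suppose $A\in V$ and $A\subseteq P\cup Q$. Reduction partitions $A$ into $\Pi^1_1(Z)$ sets $P'\subseteq P$ and $Q'\subseteq Q$. Both are then $\Delta^1_1(Z)$, so one belongs to $V$.

Let $(P_e)$ be the standard enumeration of the $\Pi^1_1(Z)$ sets. The statement "$P_e$ is large" is
$$\exists A\ (A\in V\wedge\forall m\in A\ \ m\in P_e).$$
By $\Sigma$-collection it is $\Sigma_1$ over $\mathbb A$, so $\mathcal O^Z$ decides it. Put $Q_e=P_e$ if $P_e$ is large, and $Q_e=\omega\setminus P_e$ otherwise. The sequence $(Q_e)$ is uniformly computable in $\mathcal O^Z$.

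Every finite intersection of the $Q_e$ includes a set $A\setminus P$ with $A\in V$ and $P$ small. This set is infinite, since otherwise $A\cap P\in V$. Also, $X$ is one of the $Q_e$. Hence $\mathcal O^Z$ computes an infinite $X^+\subseteq X$ with $X^+\subseteq^*Q_e$ for all $e$.

A nonprincipal ultrafilter $U$ containing $X^+$ contains every $Q_e$. So a $\Pi^1_1(Z)$ set lies in $U$ iff it is large. In particular $U\cap\mathbb A=V$, and (a) and (b) follow. ∎

Fix this $U$. For $B\subseteq\mathrm{Fin}$, let $\operatorname{cl}(B)$ be the least $C\supseteq B$ closed under the rule

$$\{x:u^\frown x\in C\}\in U\ \Longrightarrow\ u\in C.\tag{1}$$

**Lemma 2.3.** *Let $R\subseteq\omega\times\mathrm{Fin}$ be $\Delta^1_1(\mathcal O_n)$, with sections $R_i$. Then $\{(i,u):u\in\operatorname{cl}(R_i)\}$ is $\Pi^1_1(\mathcal O_n)$.*

*Proof.* Let $\mathbb A=\mathbb A(\mathcal O_n)$, of height $\kappa$. For $\beta<\kappa$ put

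$$R^\beta=R\cup\big\{(i,u):\{x:(i,u^\frown x)\in R^{<\beta}\}\in U\big\},\qquad R^{<\beta}=\bigcup_{\gamma<\beta}R^\gamma.$$

By Lemma 2.2(a) and $\Delta$-separation, this is a $\Sigma$-recursion in $\mathbb A$. Thus $R^{<\kappa}$ is $\Sigma_1$ over $\mathbb A$, hence $\Pi^1_1(\mathcal O_n)$. Its $i$th section lies between $R_i$ and $\operatorname{cl}(R_i)$. It remains to check closure under (1).

Suppose $\{x:(i,u^\frown x)\in R^{<\kappa}\}\in U$. By Lemma 2.2(b), this set has a subset $A\in U\cap\mathbb A$. By $\Sigma$-collection, there is a single $\beta<\kappa$ such that $(i,u^\frown x)\in R^{<\beta}$ for all $x\in A$. Hence $(i,u)\in R^\beta$. ∎

### 2.2. Forcing

A *strategy* is a map $S:\mathrm{Fin}\to U$. Let $[u,S]$ be the set of infinite $Y$ that have $u$ as an initial segment and satisfy $y\in S(Y\cap y)$ for every $y\in Y\setminus u$. This set is nonempty.

For $\mathcal A\subseteq[\omega]^\omega$, write $u\Vdash\mathcal A$ if $[u,S]\subseteq\mathcal A$ for some strategy $S$. Two strategies can be intersected pointwise, so $u$ cannot force both $\mathcal A$ and its complement $\neg\mathcal A$. Call $\mathcal A$ *decided* if every $u$ forces one of them.

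**Lemma 2.4.** *Let $\mathcal A=\bigcup_m\mathcal A_m$, where each $\mathcal A_m$ is decided. Let $C=\operatorname{cl}(\{u:\exists m\ u\Vdash\mathcal A_m\})$. Then $\mathcal A$ is decided, and $u\Vdash\mathcal A$ iff $u\in C$.*

*Proof.* The set $\{u:u\Vdash\mathcal A\}$ is closed under (1). To see this, suppose $A\in U$ and $S_x$ witnesses $u^\frown x\Vdash\mathcal A$ for each $x\in A$. Put $S(u)=A$, and let $S$ agree with $S_x$ on the sets having $u^\frown x$ as an initial segment. Then $[u,S]\subseteq\mathcal A$. It follows that every member of $C$ forces $\mathcal A$.

If $v\notin C$, then $v\Vdash\neg\mathcal A_m$ for every $m$. Choose witnesses $S_{v,m}$. For $w\notin C$, define

$$S(w)=\{x:w^\frown x\notin C\}\cap\bigcap\{S_{v,m}(w):v\subseteq w,\ v\notin C,\ m\le|v|\}.$$

This is a finite intersection of members of $U$. Put $S(w)=\omega$ for $w\in C$.

Let $u\notin C$ and $Y\in[u,S]$. Every initial segment $v$ of $Y$ extending $u$ is outside $C$. Given $m$, take such a $v$ with $|v|\ge m$. Then $Y\in[v,S_{v,m}]$, so $Y\notin\mathcal A_m$. Thus $u\Vdash\neg\mathcal A$. ∎

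**Lemma 2.5.** *If $(\mathcal A_i)$ is uniformly $\Sigma^0_{n+1}$, then each $\mathcal A_i$ is decided, and $\{(i,u):u\Vdash\mathcal A_i\}$ is $\Pi^1_1(\mathcal O_n)$.*

*Proof.* We use induction on $n$. Write $\mathcal A_i=\bigcup_m\mathcal B_{i,m}$. For $n=0$, take the $\mathcal B_{i,m}$ to be a computable array of explicitly given clopen sets. For $n>0$, take them uniformly $\Pi^0_n$.

In either case, the $\mathcal B_{i,m}$ are decided and the relation $u\Vdash\mathcal B_{i,m}$ is computable in $\mathcal O_n$. For $n=0$, this holds because the constant strategy $\omega\setminus t$ ensures $Y\cap t=u\cap t$. For $n>0$, apply the induction hypothesis to the complements.

So $R=\{(i,u):\exists m\ u\Vdash\mathcal B_{i,m}\}$ is c.e. in $\mathcal O_n$, hence $\Delta^1_1(\mathcal O_n)$. Apply Lemmas 2.4 and 2.3. ∎

*Proof of Proposition 2.1.* List all arithmetical classes as $(\mathcal A_i)$. Choose strategies $S_i$ such that $[\emptyset,S_i]$ is included in $\mathcal A_i$ or in $\neg\mathcal A_i$. Choose $z_0<z_1<\cdots$ with

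$$z_s\in\bigcap\{S_i(u):i\le s,\ u\subseteq\{z_0,\dots,z_{s-1}\}\},$$

and let $G=\{z_s:s\in\omega\}$. Every infinite $Y\subseteq G\setminus z_i$ belongs to $[\emptyset,S_i]$. For these $Y$, we therefore have $Y\in\mathcal A_i$ iff $\emptyset\Vdash\mathcal A_i$.

Given $\varphi$, take $P=\{m:\emptyset\Vdash\{Y:\varphi(m,Y)\}\}$. It is $\Pi^1_1(\mathcal O_n)$ by Lemma 2.5. ∎

## 3. Proofs of Theorems A and B

The first lemma iterates the c.e. modulus construction of [GHPT].

**Lemma 3.1.** *For each $n$:*

*(a) the property "$\mathcal O_n\le_TY^{(n)}$" has a modulus;*

*(b) if $P$ is $\Pi^1_1(\mathcal O_n)$, the property "$P$ is c.e. in $Y^{(n)}$" has a modulus.*

*Proof.* Part (a) is trivial for $n=0$. Part (b) for $n$, applied to $P=\mathcal O_{n+1}$, gives (a) for $n+1$. So it suffices to deduce (b) from (a).

Take uniformly $\mathcal O_n$-computable trees $R_m$ such that $m\in P$ iff $R_m$ has no path. For $m\notin P$, choose a path $q_m$. Enlarge a modulus $f$ from (a) so that $f(\langle m,i\rangle)\ge q_m(i)$ for all $m\notin P$ and all $i$.

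Let $g\ge f$. By König's lemma, $m\in P$ iff the tree
$$\{\sigma\in R_m:\forall i<|\sigma|\ \ \sigma(i)\le g(\langle m,i\rangle)\}$$
has an empty level. This condition is c.e. in $\mathcal O_n\oplus g$, hence in $g^{(n)}$. ∎

*Proof of Theorem A.* Lemma 3.1 gives (3)⇒(2), and (2)⇒(1) was noted in the introduction.

Suppose (3) fails. Write $\mathcal K=\bigcup_j\mathcal K_j$ with each $\mathcal K_j$ closed. Let $W_e(Y)$ be the set defined by the $e$th $\Sigma^0_{n+1}$ formula, and take $G$ from Proposition 2.1.

For $u\in\mathrm{Fin}$, the formula "$m\in W_e(u\cup Y)$" is $\Sigma^0_{n+1}$. Its limit $P_{e,u}$ is $\Pi^1_1(\mathcal O_n)$, so it lies outside every $\mathcal K_j$. Since $\mathcal K_j$ is closed, finitely many bits of $P_{e,u}$ witness this. Hence there is $t(e,u,j)$ such that

$$W_e(u\cup Y)\notin\mathcal K_j\qquad\text{for all }Y\in[G\setminus t(e,u,j)]^\omega.$$

Choose $y_0<y_1<\cdots$ in $G$ such that $y_s\ge t(e,u,j)$ whenever $e,j\le s$ and $u\subseteq\{y_0,\dots,y_{s-1}\}$.

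Let $H$ be any infinite subset of $\{y_s:s\in\omega\}$. Given $e$ and $j$, put $s=\max(e,j)$, $u=H\cap y_s$ and $Y=H\setminus y_s$. Then $W_e(H)=W_e(u\cup Y)\notin\mathcal K_j$. So $\mathcal K$ has no $\Sigma^0_{n+1}(H)$ member, and (1) fails. ∎

*Proof of Theorem B.* (b) The map $y\mapsto\operatorname{graph}(y)$ from $\omega^\omega$ to $2^{\omega\times\omega}$ is continuous, so the image of $\mathcal C$ is $F_\sigma$. A total function has a $\Sigma^0_{n+1}(Y)$ graph iff it is computable in $Y^{(n)}$. It has a $\Pi^1_1(\mathcal O_n)$ graph iff it is $\Delta^1_1(\mathcal O_n)$. Apply Theorem A.

(a) First suppose the property is encodable. Write $\mathcal C=\bigcup_j[T_j]$ with each $T_j$ finitely branching. Let

$$\mathcal K_j=\{\omega^{<\omega}\setminus T:\ T\subseteq T_j\text{ is a tree with a node of every length}\}.$$

Each level of $T_j$ is finite, so $\mathcal K_j$ is closed in $2^{\omega^{<\omega}}$. Put $\mathcal K=\bigcup_j\mathcal K_j$.

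Let $\mathcal D\subseteq\mathcal C$ be a nonempty bounded $\Pi^0_1(Y^{(n)})$ class. By the Baire category theorem in $\mathcal D$, there are $\sigma$ and $j$ with $\emptyset\ne\mathcal D\cap[\sigma]\subseteq[T_j]$. By König's lemma, the tree of initial segments of members of $\mathcal D\cap[\sigma]$ is co-c.e. in $Y^{(n)}$. Its complement is a $\Sigma^0_{n+1}(Y)$ member of $\mathcal K$.

Thus $\mathcal K$ satisfies condition (1) of Theorem A, and so has a $\Pi^1_1(\mathcal O_n)$ member. In other words, some $T_j$ has an infinite $\Sigma^1_1(\mathcal O_n)$ subtree $T$. Then $[T]$ is a nonempty $\Sigma^1_1(\mathcal O_n)$ subset of $\mathcal C$.

It remains to obtain a modulus from such a subset, which we do as in [MP]. Write the subset as the projection of $[R]$, where $R$ is an $\mathcal O_n$-computable tree on $\omega\times\omega$. Fix $(y,z)\in[R]$. Let $f$ majorize $y$, $z$ and a modulus from Lemma 3.1(a). For $g\ge f$, the tree

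$$\{\sigma:\exists\tau\ ((\sigma,\tau)\in R\text{ and }\sigma,\tau\text{ are pointwise bounded by }g)\}$$

is $g^{(n)}$-computable and bounded by $g$. It has the path $y$, and by König's lemma all its paths lie in $\mathcal C$. ∎

## 4. A block lemma

Call $\Phi:[\omega]^\omega\to2^\omega$ a *coanalytic operator* if $\{Y:m\in\Phi(Y)\}$ is coanalytic for every $m$. Borel maps are examples. So are the *standard operators*, the $e$th of which sends $Y$ to the $e$th $\Pi^1_1(Y)$ set. Every set hyperarithmetic in $Y$ is the value at $Y$ of a standard operator.

We use Silver's theorem [Si]: if $\mathcal A\subseteq[\omega]^\omega$ is analytic, every infinite set has an infinite subset $G$ such that $[G]^\omega$ is included in $\mathcal A$ or disjoint from it.

Goto [Go, Section 2] proves a similar block normalization for a single Borel map, and also pulls colorings back along the blocks. We need a version for countably many operators at once, whose values may be finite.

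**Lemma 4.1.** *Let $(\Phi_e)_{e\in\omega}$ be coanalytic operators. There are a partition of $\omega$ into nonempty finite intervals $D_0<D_1<\cdots$ and numbers $x_0<x_1<\cdots$ such that, writing $X_I=\{x_s:s\in I\}$, the following hold for every $e$.*

*(i) The map $I\mapsto\Phi_e(X_I)$ is continuous on $[\omega]^\omega$.*

*(ii) The set $\{I:\Phi_e(X_I)\text{ is finite}\}$ is open in $[\omega]^\omega$.*

*(iii) If $I$ and $\Phi_e(X_I)$ are infinite, then $\Phi_e(X_I)$ meets $D_s$ for infinitely many $s\in I$.*

*Proof.* For $e,m\in\omega$ and $u\in\mathrm{Fin}$, consider the statements

$$m\in\Phi_e(u\cup Y),\qquad\qquad\Phi_e(u\cup Y)\subseteq m.\tag{2}$$

They are respectively coanalytic and analytic in $Y$. Apply Silver's theorem successively to these countably many statements, and take a pseudo-intersection $G$. Each statement then has a constant truth value on $[G\setminus t]^\omega$ for all sufficiently large $t$. Let $L_e(u)$ be the set of $m$ for which the first statement is eventually true.

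We define $D_s=[a_s,a_{s+1})$, starting with $a_0=0$. Let $F_s$ denote the power set of $\{x_0,\dots,x_{s-1}\}$. At stage $s$, make three choices.

1. Choose $b_s>a_s$ such that $[a_s,b_s)$ meets every infinite $L_e(u)$ with $e\le s$ and $u\in F_s$.
2. Choose $x_s\in G$, above the earlier $x_i$, such that the statements (2) are constant on $[G\setminus x_s]^\omega$ for all $e\le s$, $u\in F_s$ and $m\le b_s$.
3. Choose $a_{s+1}\ge b_s$ such that $L_e(u)\subseteq a_{s+1}$ for every finite $L_e(u)$ with $e\le s+1$ and $u\in F_{s+1}$.

Fix $e$ and an infinite $I$. Put $W=\Phi_e(X_I)$ and $u_s=X_{I\cap s}$. For $s\ge e$, choice 2 gives

$$W\cap b_s=L_e(u_s)\cap b_s.\tag{3}$$

It also shows that, for $m\le b_s$, the truth of "$W\subseteq m$" depends only on $I\cap s$. Since $b_s\to\infty$, (i) and (ii) follow.

For (iii), suppose $s>e$ and $W$ meets $D_s$. Let $t$ be the least element of $I$ with $t\ge s$. It suffices to show that $W$ meets $D_t$, and we may assume $t>s$. Then $u_s=u_{s+1}=u_t$. Call this set $u$.

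By (3) at $s+1$, the set $L_e(u)$ meets $D_s$, so it is not included in $a_s$. By choice 3 at stage $s-1$, it is infinite. By choice 1 at stage $t$, it meets $[a_t,b_t)\subseteq D_t$. By (3) at $t$, so does $W$. ∎

## 5. Proof of Theorem C

"$Y$ computes a member of $[T]$" is arithmetical in $(Y,T)$. So is "$[T]$ includes a nonempty bounded $\Pi^0_1(Y)$ class". Indeed, the latter says that there is an infinite $Y$-computable, $Y$-computably bounded tree in which every $\sigma\notin T$ has only finitely many extensions. Both notions of encodability are therefore $\Pi^1_2$.

For hardness, we combine Lemma 4.1 with a coding by convergent subsequences, in the spirit of the $\mathbf\Pi^1_2$-completeness of tallness for $F_\sigma$ ideals [GH]. Let $A\subseteq\omega^\omega$ be $\mathbf\Pi^1_2$. Choose a tree $R$ on $\omega\times2\times\omega$ such that

$$z\in A\iff\forall p\in2^\omega\ \exists q\in\omega^\omega\ \ (z,p,q)\in[R].$$

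Apply Lemma 4.1 to the standard operators. List $2^{<\omega}$ without repetition as $(\sigma_s)$, and put $\rho(w)=\sigma_s$ for $w\in D_s$. The map $\rho$ is finite-to-one.

Let $T_z$ consist of the strictly increasing sequences $(w_0,\dots,w_{m-1})$ for which there are $\tau\in2^m$ and $\eta\in\omega^m$ such that $(z{\restriction}m,\tau,\eta)\in R$ and, for all $i<m$,
$$\tau{\restriction}(i+1)\preceq\rho(w_i),\qquad\eta(i)\le w_i.$$
This is a tree, and it depends continuously on $z$. By König's lemma, a strictly increasing sequence $(w_i)$ lies in $[T_z]$ iff there are $p,q$ with

$$(z,p,q)\in[R]\quad\text{and}\quad\forall i\ \big(p{\restriction}(i+1)\preceq\rho(w_i)\ \wedge\ q(i)\le w_i\big).\tag{4}$$

**Suppose $z\in A$.** Let $X$ be infinite. By compactness, there is $p\in2^\omega$ each of whose initial segments is extended by $\rho(w)$ for infinitely many $w\in X$. Choose $q$ with $(z,p,q)\in[R]$, and then choose $w_0<w_1<\cdots$ in $X$ satisfying (4). The set $\{w_i:i\in\omega\}$ computes a member of $[T_z]$. So $[T_z]$ is computably encodable, and hence $\Pi^0_1$ encodable.

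**Suppose $z\notin A$.** Choose $p^*$ such that no $q$ has $(z,p^*,q)\in[R]$. Let $I=\{s:\sigma_s\prec p^*\}$. We claim that no member of $[T_z]$ is hyperarithmetic in an infinite subset of $X_I$.

Otherwise, let $(w_i)\in[T_z]$ be hyperarithmetic in $X_J$, with $J\subseteq I$ infinite. Take $p,q$ as in (4). By Lemma 4.1(iii), $\rho(w_i)\prec p^*$ for infinitely many $i$. Then (4) forces $p=p^*$, a contradiction.

A nonempty bounded $\Pi^0_1(Y)$ class has a member computable in $Y'$. So $[T_z]$ is neither $\Pi^0_1$ encodable nor computably encodable. Thus $z\mapsto T_z$ reduces $A$ to both sets. ∎

## 6. Proof of Theorem D

We write elements of $[\omega]^r$ as increasing tuples.

### 6.1. A coloring on which all other colorings simplify

Let $T$ be a finitely branching tree of finite sequences, without leaves. A *strong subtree* of height $N\le\omega$, with levels $p_0<p_1<\cdots$, is a set $S=\bigcup_{m<N}S(m)\subseteq T$ such that:

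- the nodes of $S(m)$ have length $p_m$, and $S(0)$ is a singleton;
- for $m+1<N$, each node of $S(m+1)$ extends a node of $S(m)$;
- for $m+1<N$, each immediate successor in $T$ of a node of $S(m)$ has exactly one extension in $S(m+1)$.

A *strong vector subtree* of $(T_1,\dots,T_d)$ is a tuple of strong subtrees $S_j\subseteq T_j$ with the same levels. We use the product form of Milliken's theorem [Mi], as stated in [BCHKV, Theorem 2.1].

> **Theorem (Milliken).** Let $T_1,\dots,T_d$ be trees as above, and let $r$ be finite. For every finite coloring of their strong vector subtrees of height $r$, there is a strong vector subtree of height $\omega$ all of whose strong vector subtrees of height $r$ have the same color.

The trees used below are a version of the trees of tensors of Balko, Chodounský, Hubička, Konečný and Vena [BCHKV].

**Lemma 6.1.** *Let $r\ge1$ and $\ell\ge2$. There is $c:[\omega]^r\to\ell$ with the following property. For every finite $k$ and every $g:[\omega]^r\to k$, there are a map $\gamma:\ell\to k$ and, for each $\alpha\in\ell^\omega$, numbers $h_0(\alpha)<h_1(\alpha)<\cdots$ such that:*

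*(i) $h_m(\alpha)$ depends only on $\alpha{\restriction}(m+1)$;*

*(ii) for $m_0<\dots<m_{r-1}$, the tuple $(h_{m_0}(\alpha),\dots,h_{m_{r-1}}(\alpha))$ has $c$-color $\alpha(m_0)$ and $g$-color $\gamma(\alpha(m_0))$;*

*(iii) if $r\ge2$ and $g$ depends only on its first $r-1$ arguments, then $\gamma$ is constant.*

*Proof.* For $r=1$, let $c(x)=x\bmod\ell$. For each $a<\ell$, choose $\gamma(a)$ such that $c^{-1}(a)\cap g^{-1}(\gamma(a))$ is infinite. Let $h_m(\alpha)$ be the least element of this set for $a=\alpha(m)$ that exceeds the earlier $h_i(\alpha)$.

Now let $d=r-1\ge1$.

**The coloring.** Define nonempty finite sets by

$$T_0(p)=\ell,\qquad T_{j+1}(p)=\prod_{q<p}T_j(q).$$

For $j\ge1$, the set $T_j=\bigcup_pT_j(p)$ is a finitely branching tree without leaves. The immediate successors of $v\in T_j(p)$ are the sequences $v^\frown\langle w\rangle$ with $w\in T_{j-1}(p)$.

Identify $T_d$ with $\omega$ by listing its nodes in order of nondecreasing length. If $v_0,\dots,v_d\in T_d$ have lengths $p_0<\dots<p_d$, put

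$$c(v_0,\dots,v_d)=v_d(p_{d-1})(p_{d-2})\cdots(p_0).$$

The successive evaluations lie in $T_{d-1}(p_{d-1}),\dots,T_0(p_0)=\ell$, so this is well defined. Give all other tuples color $0$.

**Runs.** Let $N\le\omega$. A *run* with input $\alpha\in\ell^N$ and levels $p_0<p_1<\cdots$ is an array $v^j_m\in T_j(p_m)$, for $j\le d$ and $m<N$, such that

$$v^0_m=\alpha(m),\qquad v^j_{m'}\succeq {v^j_m}^\frown\langle v^{j-1}_m\rangle\quad(1\le j\le d,\ m<m'<N).\tag{5}$$

It suffices to check (5) for $m'=m+1$. Restricting a run to a subsequence of the indices $m$ gives a run. By (5), $v^j_{m'}(p_m)=v^{j-1}_m$. Applying this $d$ times gives, for $m_0<\dots<m_d$,

$$c(v^d_{m_0},\dots,v^d_{m_d})=\alpha(m_0).\tag{6}$$

Let $\mathbf S=(S_1,\dots,S_d)$ be a strong vector subtree of height $N$. Each $\alpha\in\ell^N$ determines a unique run *in* $\mathbf S$, meaning a run with $v^j_m\in S_j(m)$ for $j\ge1$. Namely, $v^j_0$ is the root of $S_j$, and $v^j_{m+1}$ is determined by $v^j_m$ and $v^{j-1}_m$. Induction on $m$ shows:

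$$v^j_m\text{ depends only on }\mathbf S\text{ and the values }\alpha(i)\text{ with }i\le m-j.\tag{7}$$

**Homogenizing.** Suppose $\mathbf S$ has height $r=d+1$. By (7), the nodes $v^d_0,\dots,v^d_{d-1}$ do not depend on the input, and $v^d_d$ depends only on $\alpha(0)$. So there is a well-defined map $\gamma_{\mathbf S}:\ell\to k$ given by

$$\gamma_{\mathbf S}(\alpha(0))=g(v^d_0,\dots,v^d_d).$$

It is constant if $g$ ignores its last argument.

Apply Milliken's theorem to the finite coloring $\mathbf S\mapsto\gamma_{\mathbf S}$. We obtain a strong vector subtree $\mathbf S^*$ of height $\omega$ on which this coloring has a constant value $\gamma$. For $\alpha\in\ell^\omega$, take the run $(v^j_m)$ in $\mathbf S^*$ with input $\alpha$, and put $h_m(\alpha)=v^d_m$. Then (i) follows from (7), and (iii) holds by the preceding paragraph. The assertion about $c$ in (ii) is (6).

For the assertion about $g$, fix $m_0<\dots<m_d$. Build a strong vector subtree $\mathbf S$ of $\mathbf S^*$, of height $r$, as follows. The root of $S_j$ is $v^j_{m_0}$. For $i<d$ and each immediate successor in $T_j$ of each node of $S_j(i)$, choose one extension in $S^*_j(m_{i+1})$. For the successor ${v^j_{m_i}}^\frown\langle v^{j-1}_{m_i}\rangle$, choose $v^j_{m_{i+1}}$, as (5) permits.

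The restricted array $(v^j_{m_i})$ is then the run in $\mathbf S$ with input $(\alpha(m_i))_{i\le d}$. Hence
$$g(v^d_{m_0},\dots,v^d_{m_d})=\gamma_{\mathbf S}(\alpha(m_0))=\gamma(\alpha(m_0)).\qquad∎$$

### 6.2. The separation

**Theorem 6.2.** *Let $r\ge1$ and $\ell\ge2$, and let $(\Phi_e)$ be coanalytic operators. There is $f:[\omega]^r\to\ell$ such that, for every finite $k$ and every $g:[\omega]^r\to k$, there is $\gamma:\ell\to k$ with the following property. For every nonempty $E\subseteq\ell$ there is an infinite $H$ such that*

- *$g([H]^r)\subseteq\gamma(E)$;*
- *whenever $W=\Phi_e(H)$ is infinite, $E\subseteq f([W]^r)$.*

*If $r\ge2$ and $g$ depends only on its first $r-1$ arguments, $\gamma$ can be taken constant.*

*Proof.* Take $D_s$ and $x_s$ from Lemma 4.1, and $c$ from Lemma 6.1. If $w_i\in D_{s_i}$ and $s_0<\dots<s_{r-1}$, put

$$f(w_0,\dots,w_{r-1})=c(s_0,\dots,s_{r-1}).$$

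Give all other tuples color $0$.

Given $g$, apply Lemma 6.1 to the coloring $(s_0,\dots,s_{r-1})\mapsto g(x_{s_0},\dots,x_{s_{r-1}})$. This provides $\gamma$ and the $h_m(\alpha)$, and gives the last sentence of the theorem. Put
$$I_\alpha=\{h_m(\alpha):m\in\omega\},\qquad H_\alpha=X_{I_\alpha}.$$
The map $\alpha\mapsto I_\alpha$ is continuous, and $g([H_\alpha]^r)\subseteq\gamma(E)$ for every $\alpha\in E^\omega$.

For $e\in\omega$ and $a\in E$, let $\mathcal U_{e,a}$ be the set of $\alpha\in E^\omega$ such that either

- $\Phi_e(H_\alpha)$ is finite, or
- $\Phi_e(H_\alpha)$ meets $D_{h_m(\alpha)}$ for some $m$ with $\alpha(m)=a$.

This set is open, by Lemma 4.1(i),(ii) and Lemma 6.1(i). By Lemma 4.1(iii), it contains every $\alpha\in E^\omega$ that is eventually equal to $a$. So it is dense in $E^\omega$. By the Baire category theorem, choose $\alpha\in\bigcap_{e,a}\mathcal U_{e,a}$, and let $H=H_\alpha$.

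Suppose $W=\Phi_e(H)$ is infinite, and let $a\in E$. There is $m_0$ such that $\alpha(m_0)=a$ and $W$ meets $D_{h_{m_0}(\alpha)}$. By Lemma 4.1(iii), we can continue with $m_0<m_1<\dots<m_{r-1}$ so that $W$ meets each $D_{h_{m_i}(\alpha)}$. Choose one element of $W$ from each of these blocks. By Lemma 6.1(ii), the resulting tuple has $f$-color $a$. ∎

*Proof of Theorem D.* The positive cases are well known. The case $r=s$, $\ell\le k$ is trivial. If $r<s$, given $f$, color an $s$-set by $1$ if it is $f$-homogeneous and by $0$ otherwise. By Ramsey's theorem, an infinite homogeneous set for this coloring has color $1$. It is $f$-homogeneous, because any two of its $r$-subsets are joined by a chain of $r$-subsets changing one element at a time.

For the negative cases, take $f$ from Theorem 6.2 for the standard operators.

Suppose $r=s$ and $\ell>k$. For any $g$, the map $\gamma:\ell\to k$ is constant on some two-element set $E$. The corresponding $H$ is $g$-homogeneous, and $f$ takes both colors of $E$ on every infinite set hyperarithmetic in $H$.

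Suppose $r>s$. Regard $g$ as a coloring of $r$-tuples that depends only on the first $s$ arguments. Then $\gamma$ is constant, and we take $E=\ell$. The set $H$ is homogeneous for the padded coloring. Being infinite, it is homogeneous for $g$. On every infinite set hyperarithmetic in $H$, the coloring $f$ takes all $\ell$ colors. ∎

**Remark.** Given a Borel map $\beta:[\omega]^\omega\to[\omega]^\omega$, the same argument applies to the operators $\Phi_e(Y)=\beta(Y)\setminus e$. It produces a $g$-homogeneous $H$ such that no tail of $\beta(H)$ is $f$-homogeneous. So Goto's one-stage classification [Go, Theorem 3.1] remains true when the map on instances is arbitrary and only the map on solutions is Borel.
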